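# The Kesten–Ney–Spitzer local limit theorem in varying and random environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a critical branching process in an i.i.d. random environment with general offspring laws, we prove
$$P(Z_n=k)\sim\frac{\theta}{\sigma^2}\,\frac{\log k}{k\,n^{3/2}}\exp\Big(-\frac{\log^2k}{2\sigma^2n}\Big),\qquad k\to\infty,\ \log k=O(\sqrt n).$$
We also obtain the limit for fixed $k$, and show that the extinction time satisfies $P(T=n)\sim\frac\theta2n^{-3/2}$. For deterministic varying environments we prove the local limit theorem with no bounds on the products of the means and no moments beyond a uniformly integrable second moment. For small $k$ it contains a correction factor, which can be unbounded.

## 1. Introduction and results

We identify an offspring law with its generating function $f(s)=\sum_jf[j]s^j$. We always assume $0<m=f'(1)<\infty$ and $f''(1)<\infty$, and put
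$$\beta=f''(1)/m,\qquad \nu=f''(1)/m^2 .$$
Let $(Z_n)$ be the branching process with $Z_0=1$ and offspring laws $f_1,f_2,\dots$. Write $F_{r,n}=f_{r+1}\circ\dots\circ f_n$ and
$$\mu_n=m_1\cdots m_n,\qquad M_{r,n}=\frac{\mu_n}{\mu_r},\qquad a_{r,n}=\frac{F_{r,n}''(1)}{2M_{r,n}}=\frac{\mu_n}2\sum_{j=r+1}^n\frac{\nu_j}{\mu_{j-1}},$$
with $F_n=F_{0,n}$ and $a_n=a_{0,n}$.

### 1.1 Previous results

**Constant environment.** For aperiodic critical Galton–Watson processes, Kesten, Ney and Spitzer [KNS] proved under a $j^2\log j$ moment condition that
$$P(Z_n=k)\sim\frac{\mu_n}{a_n^2}\,e^{-k/a_n},\qquad k\to\infty,\ k=O(a_n).\tag{1.1}$$
Nagaev and Vakhtel [NV] showed that finite variance suffices.

**Varying environment.** Kersting [K] calls the process *critical* if
$$\sum_r\nu_r/\mu_{r-1}=\infty\quad\text{and}\quad a_n\to\infty.\tag{1.2}$$
He proved Yaglom's weak limit theorem for this class under uniform integrability. Xia and Zhang [XZ] recently proved (1.1) under stronger hypotheses: $\mu_n$ is bounded above and away from zero, the variances stay away from zero, and uniform aperiodicity and $j^2\log j$-type conditions hold.

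**Random environment.** For critical processes in an i.i.d. environment, the survival probability and the weak limit of $\log Z_n$ are known for general offspring laws [Ko, GK, AGKV]. To my knowledge, exact local asymptotics are known only for linear fractional laws, for which $F_n$ is explicit. In that case Vatutin and Dyakonova [VD] proved $P(T=n)\sim cn^{-3/2}$, and Böinghoff, Dyakonova, Kersting and Vatutin [BDKV] found the limit law of the last nonzero generation. Local large deviation results for supercritical processes with geometric laws are in [De].

### 1.2 New results in varying environments

We measure aperiodicity by the smallest $K(f)\in[1,\infty]$ such that
$$f''(1)\,|1-s|^2\le K(f)\,\big(1-|f(s)|^2\big)\qquad\text{for }|s|=1 .$$
It is finite for every law of span one. Since $1-|f(s)|^2=\sum_{i<j}f[i]f[j]\,|s^i-s^j|^2$ on the circle,
$$K(f)\le\max\Big\{1,\ f''(1)\Big/\sum_jf[j]f[j+1]\Big\}.$$
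For Poisson and geometric laws, $K(f)$ is bounded by a polynomial in $m$. A uniform bound on $K(f_r)$ allows the variances to tend to zero.

The first theorem needs no criticality assumption. Put $q_n(k)=P(Z_n=k\mid Z_n>0)$ and $b_n=E[Z_n\mid Z_n>0]$.

**Theorem 1.** *Suppose $K(f_r)\le K<\infty$ for all $r$. There are $C<\infty$ and $\alpha\in(0,1)$, depending only on $K$, such that*
$$|k\,q_n(k)-l\,q_n(l)|\le C\min\{1,|k-l|/b_n\}^{\alpha}\qquad(n,k,l\ge0).$$
*Suppose further that, along a subsequence, $b_n\to\infty$ and the law of $Z_n/b_n$ given $Z_n>0$ converges weakly. Then the limit has a density $p$, continuous on $(0,\infty)$, and $b_nq_n(k)-p(k/b_n)\to0$ uniformly for $k/b_n$ in compact subsets of $(0,\infty)$.*

In the supercritical case this gives a varying-environment version of the Dubuc–Seneta local theorem [DS].

Call a family $\mathcal F$ of offspring laws *admissible* if $\sup_{f\in\mathcal F}K(f)<\infty$ and
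$$\omega(t):=t+\sup_{f\in\mathcal F}\frac{\sum_jj(j-1)f[j]\min(1,jt)}{f''(1)}\longrightarrow0\qquad(t\downarrow0),$$
where $0/0=0$. The second requirement is Kersting's uniform integrability condition. For $k\ge1$ define
$$\kappa_n(k)=\min_{0\le r\le n}\frac{k+a_{r,n}}{M_{r,n}},\qquad 
\Lambda_n(k)=\frac{\mu_n(1-s)^2F_n'(s)}{(1-F_n(s))^2}\bigg|_{s=1-1/k}.$$

**Theorem 2.** *Fix an admissible family $\mathcal F$ and $L<\infty$. As $\kappa_n(k)\to\infty$ with $k\le La_n$,*
$$P(Z_n=k)\sim\Lambda_n(k)\,\frac{\mu_n}{a_n^2}\,e^{-k/a_n},$$
*uniformly in $n$, $k$ and $f_1,\dots,f_n\in\mathcal F$. For large $\kappa_n(k)$,*
$$|\log\Lambda_n(k)|\le C\,\omega\big(1/\kappa_n(k)\big)\log(1+a_n/k).$$

**Corollary 3.** *In (i) and (ii), let all $f_r$ belong to an admissible family.*

*(i) If the process is critical in the sense of (1.2), then (1.1) holds uniformly for $k/a_n$ in compact subsets of $(0,\infty)$.*

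*(ii) If $\sup_{r\le n}M_{r,n}<\infty$ and $\int_0^1\omega(t)\,dt/t<\infty$, then (1.1) holds in its full range, and $\sup_{k\ge1}P(Z_n=k)\le C\mu_n/(1+a_n)^2$.*

*(iii) The integral condition in (ii) cannot be dropped. There is an admissible environment with all means equal to $1$ and all variances in $[2,3]$ such that, for $n=2^k$ and $k\to\infty$,*
$$P(Z_n=k)=n^{-2}(\log n)^{3/e-1+o(1)}.$$

Since $3/e>1$, the literal extension of the Nagaev–Vakhtel theorem to varying environments is false. Part (ii) contains the theorem of [XZ]; see the end of Section 3.

### 1.3 New results in random environments

Now let $f,f_1,f_2,\dots$ be i.i.d., and let $P$ average over the environment as well. Put $X=\log m$, $S_n=\log\mu_n$, $\eta=\log(e+\nu)$ and $T=\min\{n:Z_n=0\}$. Assume:

> **(E)** $EX=0$, $\ 0<\sigma^2=EX^2<\infty$, $\ X$ is not concentrated on any set $a+h\mathbb Z$, and $E[(X^2+\eta^2)\eta^2]<\infty$.

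The last condition is automatic if $\nu$ is bounded. This is the case for Poisson laws, for geometric laws, and under the assumptions of [BDKV].

By [AGKV, Corollaries 1.2 and 1.6], there is $\theta\in(0,\infty)$ such that
$$P(Z_n>0)\sim\theta n^{-1/2},\qquad P(\log Z_n>x\sqrt n\mid Z_n>0)\to e^{-x^2/2\sigma^2}\quad(x>0).\tag{1.3}$$

**Theorem 4.** *Assume (E). For every $k\ge1$ the limit $\pi(k)=\lim_n n^{3/2}P(Z_n=k)$ exists and is finite. It satisfies*
$$\pi(k)=\sum_{j\ge1}\pi(j)P(Z_1=k\mid Z_0=j),\qquad\sum_{k\le x}k\pi(k)\sim\frac\theta{\sigma^2}\,x\log x .$$
*Moreover,*
$$P(T=n)\sim\frac\theta2\,n^{-3/2},$$
*and the law of $Z_n$ given $T=n+1$ converges to the probability distribution $\frac2\theta\pi(k)E[f(0)^k]$, $k\ge1$.*

Theorem 4 needs no aperiodicity of the offspring laws. With aperiodicity we get one formula for all $k$.

**Theorem 5.** *Assume (E) and $E[K(f)^{44}]<\infty$. Then $\pi(k)\sim\dfrac\theta{\sigma^2}\dfrac{\log k}k$ as $k\to\infty$, and*
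$$\lim_{n\to\infty}\ \sup_{k\ge1}\ \frac k{1+\log k}\,\Big|\,n^{3/2}P(Z_n=k)-\pi(k)\exp\Big(-\frac{\log^2k}{2\sigma^2n}\Big)\Big|=0 .$$

The exponent 44 is not optimized. The theorem covers, for example, Poisson offspring with lognormal mean.

**Method.** We use the shape function of Geiger and Kersting [GK, K] and, as in [KNS, DS], Fourier inversion of derivatives. There are two further ideas.

1. In the coordinate $u=1/(1-s)$, an aperiodic generating function maps a half-plane strictly inside itself. The Schwarz–Pick lemma then gives an integrable bound on $F_n'$ for every environment. This half-plane picture is classical in the iteration theory of a single holomorphic map.
2. In a random environment we stop the reversed composition at a first passage time of $S$. This gives a renewal inequality that replaces the explicit linear fractional formula.

Sections 2–3 treat varying environments, and Sections 4–6 treat random ones.

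## 2. The half-plane estimate

For $|s|\le1$, $s\ne1$, put $u=1/(1-s)$. Then
$$\operatorname{Re}u-\tfrac12=\frac{1-|s|^2}{2|1-s|^2}\ge0.\tag{2.1}$$
Define $H$, $g$ and the shape function $\varphi$ by
$$H(s)=\frac{1-f(s)}{m(1-s)},\qquad g(u)=\frac1{1-f(s)}=\frac um+\varphi(u),\qquad\text{so that}\quad\varphi=\frac{1-H}{m(1-s)H}.$$
The functions $H$ and $(1-H)/(1-s)$ have nonnegative Taylor coefficients, with sums $1$ and $\beta/2$. They are therefore continuous on the closed disc, with $|H|\le1$ and $|1-H|\le\beta|1-s|/2$.

**Lemma 2.1.** *If $K(f)\le K<\infty$, then:*

*(a) $|H|\ge1/(1+K)$, $\ m\le1+K$, $\ \beta\le K$ and $|\varphi|\le K\nu$;*

*(b) $\operatorname{Re}g(u)-\frac12\ge\frac1m(\operatorname{Re}u-\frac12)+\frac\nu{2K}$;*

*(c) $|g'(u)|\le\big(\operatorname{Re}g(u)-\frac12-\frac\nu{2K}\big)\big/\big(\operatorname{Re}u-\frac12\big)$ for $\operatorname{Re}u>\frac12$.*

*Proof.* (a) On the unit circle, $f''(1)|1-s|^2\le2K|1-f(s)|$, that is, $\beta|1-s|/2\le K|H|$. Hence $1\le|H|+|1-H|\le(1+K)|H|$ there. Inside the disc $|f|<1$, so $H$ has no zeros and the bound extends by the minimum modulus principle. Taking $s=0$ gives $m\le1+K$, and taking $s=-1$ in the first inequality gives $\beta\le K$. The formula for $\varphi$ gives $|\varphi|\le(1+K)\nu/2$.

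(b) The claim is a constant lower bound for $\operatorname{Re}\varphi$, which is harmonic in $s$ and continuous on the closed disc. So it suffices to take $|s|=1$, $s\neq1$. There (2.1) gives
$$\operatorname{Re}g-\tfrac12=\frac{1-|f|^2}{2|1-f|^2}\ge\frac{f''(1)|1-s|^2}{2Km^2|1-s|^2}=\frac\nu{2K}.$$

(c) By (b), $g-\nu/(2K)$ maps $\{\operatorname{Re}u>\frac12\}$ into itself. Apply the Schwarz–Pick lemma. ∎

Assume $K(f_r)\le K$ for all $r$. Fix $n$, and put $u_n=u$ and $u_{j-1}=g_j(u_j)$, so that $u_j=1/(1-F_{j,n}(s))$. Set
$$v_j=M_{j,n}u_j,\qquad\xi_j=M_{j,n}(\operatorname{Re}u_j-\tfrac12),\qquad A_j=a_{j,n},$$
$$d_j=A_{j-1}-A_j=\tfrac12M_{j-1,n}\nu_j=\tfrac12M_{j,n}\beta_j .$$
Then $v_{j-1}=v_j+M_{j-1,n}\varphi_j(u_j)$. Also $M_{j,n}\le1+2A_j$, because variances are nonnegative. Lemma 2.1 therefore gives
$$|v_j-u|\le2KA_j,\qquad|v_j|\ge\xi_j\ge A_j/K,\qquad d_j\le K(\tfrac12+A_j).\tag{2.2}$$
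By the chain rule,
$$\frac{f_j'(F_{j,n}(s))}{m_j}=\frac{v_j^2}{v_{j-1}^2}\,\lambda_j(u_j),\qquad\text{where }\lambda_j=m_jg_j'.\tag{2.3}$$
The left side has modulus at most 1, and its product over $1\le j\le n$ is $F_n'(s)/\mu_n$.

**Proposition 2.2.** *With $\alpha=1/(9K^3)$ and $C=C(K)$,*
$$|F_n'(s)|\le C\mu_n\,(1+a_n|1-s|)^{-1-\alpha}\qquad(|s|\le1).$$

*Proof.* Since $|F_n'|\le\mu_n$, we may assume $s\ne1$ and $a_n>|u|$. Let $r$ be the largest index with $A_r\ge|u|$. As $|u|\ge\frac12$, (2.2) gives $A_r\le3K|u|$. For $j\le r$ it also gives
$$A_j/K\le\xi_j\le|v_j|\le3KA_j,\qquad A_{j-1}\le3KA_j .$$
By Lemma 2.1(c), for $1\le j\le r$,
$$|\lambda_j(u_j)|\le\frac{\xi_{j-1}}{\xi_j}\Big(1-\frac{d_j}{K\xi_{j-1}}\Big)\le\frac{\xi_{j-1}}{\xi_j}e^{-\alpha d_j/A_j}\le\frac{\xi_{j-1}}{\xi_j}\Big(\frac{A_j}{A_{j-1}}\Big)^{\alpha}.$$
Multiply (2.3) over $j\le r$ and bound the remaining factors by 1. This yields
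$$\frac{|F_n'(s)|}{\mu_n}\le\frac{|v_r|^2}{|v_0|^2}\,\frac{\xi_0}{\xi_r}\Big(\frac{A_r}{A_0}\Big)^\alpha\le C\Big(\frac{|u|}{a_n}\Big)^{1+\alpha}.\qquad∎$$

**Proof of Theorem 1.** We have $P(Z_n>0)=\mu_n/b_n$, and $b_n\le1+2a_n$ by Cauchy–Schwarz. Since $kP(Z_n=k)$ is the $k$-th Fourier coefficient of $e^{it}F_n'(e^{it})$, Proposition 2.2 gives
$$|kq_n(k)-lq_n(l)|\le Cb_n\int_{-\pi}^\pi\frac{\min(2,|k-l||t|)}{(1+b_n|t|)^{1+\alpha}}\,dt\le C\min\{1,|k-l|/b_n\}^\alpha .$$

For the second statement, interpolate linearly the function $k/b_n\mapsto kq_n(k)$. These functions are uniformly bounded and equicontinuous. If $\psi$ is a locally uniform subsequential limit, Riemann sums show that the limit law has density $\psi(x)/x$ on $(0,\infty)$. Hence $\psi$ is unique, which gives the local convergence. Taking $l=0$ gives $\sum_{k\le\delta b_n}q_n(k)\le C\delta^\alpha$, so there is no atom at zero. ∎

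## 3. Proofs of Theorem 2 and Corollary 3

**Lemma 3.1.** *Uniformly over $f\in\mathcal F$ and real $u\ge1$, the functions $\varphi$ and $\lambda=mg'$ satisfy*
$$|\varphi(u)-\tfrac\nu2|\le C\nu\,\omega(1/u),\qquad|\lambda(u)-1|+u|\lambda'(u)|\le C\,\frac\beta u\,\omega(1/u).$$

*Proof.* The function $\omega$ is nondecreasing, $\omega(t)\ge t$, and $\omega(ct)\le c\,\omega(t)$ for $c\ge1$. Let $|s|\le1$, $t=1-s$ and $\omega=\omega(|t|)$. On the segment from 1 to $s$ we have $|f''-f''(1)|\le2f''(1)\omega$. Integrating,
$$f'(s)/m=1-\beta t+O(\beta|t|\omega),\qquad H(s)=1-\beta t/2+O(\beta|t|\omega).$$
Substitute these into $\varphi=(1-H)/(mtH)$ and $\lambda=f'(s)/(mH^2)$, and use Lemma 2.1(a). This gives
$$\varphi=\nu/2+O(\nu\omega),\qquad\lambda=1+O(\beta|t|\omega)$$
throughout $\operatorname{Re}u\ge\frac12$. Cauchy's estimate on the disc of radius $u/4$ about $u$ bounds $\lambda'(u)$. ∎

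**Proof of Theorem 2.** Write $\kappa=\kappa_n(k)$ and $\varepsilon=\omega(1/\kappa)$. Note that $k\ge\kappa\to\infty$ and $\varepsilon\to0$.

*Step 1: real arguments.* Fix $B>1$ and let $u\in[k/B,Bk]$ with $u\ge1$. Convexity gives $\varphi_j\ge0$ on the reals, so $v_j\ge u$. Together with (2.2) this gives $v_j\asymp k+A_j$, and hence $u_j\ge c\kappa$. Since $\beta_j/u_j=2d_j/v_j$, Lemma 3.1 yields
$$v_j=u+A_j(1+O(\varepsilon)),\qquad|\lambda_j(u_j)-1|\le\frac{Cd_j}{k+A_j}\,\omega\Big(\frac{M_{j,n}}{k+A_j}\Big)\le\frac{C\varepsilon d_j}{k+A_j}.\tag{3.1}$$

By (2.2), $d_j\le K(k+A_j)$. So each $\lambda_j(u_j)$ is close to 1, and the sums over $j$ below are comparable to integrals in the variable $k+A_j$. In particular, $\partial v_j/\partial u=\prod_{i>j}\lambda_i(u_i)$ satisfies
$$|\log(\partial v_j/\partial u)|\le C\varepsilon\log(1+A_j/k).$$
Since $\Lambda_n(u)=\partial v_0/\partial u$, the case $j=0$ is the stated bound on $\log\Lambda_n(k)$.

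For large $\kappa$ we also get $\partial v_j/\partial u\le(1+A_j/k)^{1/2}$. Therefore
$$|\partial_u\log\Lambda_n(u)|\le C\sum_j\frac{|\lambda_j'(u_j)|}{M_{j,n}}\frac{\partial v_j}{\partial u}\le\frac{C\varepsilon}{\sqrt k}\sum_j\frac{d_j}{(k+A_j)^{3/2}}\le\frac{C\varepsilon}k .$$
Thus $\Lambda_n(u)\sim\Lambda_n(k)$ uniformly on $[k/B,Bk]$.

Put $x=k/a_n$. By passing to subsequences we may assume $x\to x_0\in[0,L]$. By (2.3), $F_n'(s)=\mu_n\Lambda_n(u)u^2/v_0^2$. For $s=e^{-z/k}$ with fixed $z>0$ we have $u\sim k/z$, so
$$\Psi(z):=\frac{F_n'(e^{-z/k})}{\mu_n\Lambda_n(k)x^2}\longrightarrow\frac1{(x_0+z)^2}.$$
Since $|\Psi(z)|\le\Psi(\operatorname{Re}z)$, Vitali's theorem extends this convergence to $\operatorname{Re}z>0$.

*Step 2: domination.* This step uses only $1\le k\le L(1+a_n)$. Let $z=1+it$ with $|t|\le\pi k$, and let $s=e^{-z/k}$. Then $|1-s|\ge c|z|/k$.

Let $r$ be the smallest index with $A_r\le k$. Then $1+A_r\ge ck$, by (2.2) if $r>0$ and by assumption if $r=0$. The function $F_{r,n}'/M_{r,n}$ is a generating function with mean $2A_r$. Jensen's inequality therefore gives $F_{r,n}'(|s|)\ge e^{-2}M_{r,n}$. By the chain rule, positivity of coefficients, and Proposition 2.2 applied to $F_{r,n}$,
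$$\frac{|F_n'(s)|}{F_n'(|s|)}\le\frac{|F_{r,n}'(s)|}{F_{r,n}'(|s|)}\le C|z|^{-1-\alpha}.\tag{3.2}$$

*Step 3: inversion.* Cauchy's formula reads
$$k^2P(Z_n=k)=\frac1{2\pi}\int_{-\pi k}^{\pi k}F_n'(e^{-z/k})\,e^{z(1-1/k)}\,dt,\qquad z=1+it.\tag{3.3}$$
By Steps 1–2 and dominated convergence,
$$\frac{k^2P(Z_n=k)}{\mu_n\Lambda_n(k)x^2}\to\frac1{2\pi}\int_{\mathbb R}\frac{e^z\,dt}{(x_0+z)^2}=e^{-x_0}.\qquad∎$$

**Proof of Corollary 3.** (i) Put $\rho_n=\sum_{r\le n}\nu_r/\mu_{r-1}$. If $k\ge\delta a_n$, then $\kappa_n(k)\ge\frac\delta2\min_{r\le n}\mu_r\rho_n$. This tends to infinity: $\mu_r\rho_n\ge2a_r$ is large for large $r$, and $\mu_r\rho_n\to\infty$ for each fixed $r$. Now apply both parts of Theorem 2.

(ii) Here $\kappa_n(k)\ge ck$. For $u\asymp k$, (3.1) gives
$$\sum_j|\lambda_j(u_j)-1|\le C\int_k^\infty\omega(1/x)\,\frac{dx}x .$$
Hence $\Lambda_n$ is bounded and $\Lambda_n(k)\to1$ as $k\to\infty$, which proves (1.1). For $k\le1+a_n$, (3.2) and (3.3) give
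$$P(Z_n=k)\le CF_n'(e^{-1/k})/k^2\le C\mu_n/(1+a_n)^2.$$
For $k>1+a_n$, Proposition 2.2 gives $kP(Z_n=k)\le\int_{-\pi}^{\pi}|F_n'(e^{it})|\,dt\le C\mu_n/(1+a_n)$, which suffices.

(iii) For $N\ge3$ let $\epsilon_N=1/(N\log N)$ and
$$f^{(N)}(s)=\frac{1-\epsilon_N}{2-s}+\epsilon_N\Big(1-\frac{1-s^N}N\Big).$$
These laws have mean 1 and variance $2+\epsilon_N(N-3)\in[2,3]$, and $f^{(N)}[0]f^{(N)}[1]\ge1/12$. Also $\omega(t)\le Ct+\sup_N\min(1,Nt)/\log N\to0$. So the family is admissible.

Set $f_1=f^{(3)}$, and $f_r=f^{(2^j-r+3)}$ for $2^{j-1}<r\le2^j$. Take $n=2^k$ and $u=k$, so that $\kappa_n(k)=k$ and $a_n\asymp n$. By (3.1), the indices $r\le n/2$ contribute $O(1)$ to $\log\Lambda_n(k)$. For $r>n/2$ put $N=n-r+3$ and $t=1/u_r\le1/k$. Direct computation gives
$$\lambda_r(u_r)=\frac{1+\epsilon_N\big((1+t)^2(1-t)^{N-1}-1\big)}{\Big[1+\epsilon_N\Big((1+t)\frac{1-(1-t)^N}{Nt}-1\Big)\Big]^2}.$$
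Its logarithm is always $O(\epsilon_N)$, so the indices with $N<k^2$ contribute $O(\log\log k)$. For $N\ge k^2$ we have $A_r\sim N$, and so $Nt\to1$ uniformly by (3.1). Hence $\log\lambda_r(u_r)=(3/e-1+o(1))\epsilon_N$. Summing gives $\log\Lambda_n(k)=(3/e-1+o(1))\log\log n$, and Theorem 2 finishes the proof. ∎

**Relation to [NV].** In a constant critical environment, the iterate $g^{\circ n}$ satisfies $g^{\circ n}(k+\varphi(k))-g^{\circ n}(k)=\varphi(g^{\circ n}(k))$. Both values of $\varphi$ tend to $\nu/2$. The mean value theorem and Step 1 give $\Lambda_n(k)\to1$, so Theorem 2 recovers (1.1) under finite variance.

**Relation to [XZ].** Their hypotheses allow single generations with $K(f_r)=\infty$. To apply Corollary 3(ii), merge generations into blocks of large but bounded length.

- By [XZ, Lemmas 2.7 and 2.9], a block law $F$ starting after a fixed time has $F(0)\ge\frac12$, $F''(1)\asymp1$ and $|1-F(s)|\ge c|1-s|$.
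- The inequality $|F-F(0)|\le1-F(0)$ then gives $1-|F|^2\ge|1-F|^2$, so $K(F)$ is bounded. The finitely many initial generations are absorbed using $1-|f(z)|\ge(1-f(0))(1-|z|)$.
- The integral condition [XZ, Lemma 2.2] passes to blocks by the chain rule, because $\omega(t)\asymp t+\sup_F\big(1-F''(1-t)/F''(1)\big)$.

## 4. Random walk estimates

Assume (E) from now on. Constants depend only on the law of $f$. Under $P_y$ we put $x_j=y-S_j$ and
$$\tau=\min\{j\ge0:x_j<0\},\qquad\chi_n=e^{-x_n^+}\mathbf 1\{\tau\ge n\}.$$
Thus $\chi_n=1$ on $\{\tau=n\}$, and $\chi_n=e^{-x_n}$ on $\{\tau>n\}$.

Let $w_n=(n+1)^{-3/2}$. For $y\ge0$ and a nonnegative sequence $(c_n)_{n\ge0}$, define
$$\|c_n\|_y=\sum_nc_n+\sup_n\frac{c_n}{(1+y)w_n}.$$
Splitting the convolution at $n/2$ shows that
$$\Big\|\sum_{j\le n}c_jw_{n-j}\Big\|_y\le C\|c_n\|_y.\tag{4.1}$$

Put $G_n(y)=yn^{-3/2}e^{-y^2/2\sigma^2n}$. We write $c_n(y)\simeq\gamma G_n(y)$ if the difference is $o(yn^{-3/2})$ as $\min(n,y)\to\infty$. Fixed shifts of $n$ or $y$ do not affect this relation.

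**Lemma 4.1.** *Suppose $0\le c_{j,i}(y)\le c_j(y)w_i$ with $\|c_n(y)\|_y\le C$, and $c_{n,i}(y)\simeq\gamma_iG_n(y)$ for each fixed $i$. Then $\sum_i\gamma_i<\infty$ and*
$$\sum_{i\le n}c_{n-i,i}(y)\simeq\Big(\sum_i\gamma_i\Big)G_n(y).$$

*Proof.* We have $\gamma_i\le Cw_i$. The terms with $J<i\le n/2$ sum to at most $CJ^{-1/2}yn^{-3/2}$. Those with $i>n/2$ sum to at most $Cn^{-3/2}=o(yn^{-3/2})$. Pass to the limit in the terms $i\le J$, then let $J\to\infty$. ∎

We use three known facts about the walk. Two are classical:
$$P\big(\max_{j\le n}\pm S_j\le y\big)\le C(1+y)n^{-1/2},\qquad\sup_xP(S_n\in[x,x+1])\le Cn^{-1/2}.\tag{4.2}$$
For the first, see [AGKV, Lemma 2.1]; the second is the standard concentration bound. The third fact is the conditioned local limit theorem of Vatutin and Wachtel [VW, Theorems 3 and 4]. For non-lattice walks with finite variance it gives $c_0>0$ such that, for every bounded interval $J$,
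$$P(S_1,\dots,S_n>0,\ y-S_n\in J)\simeq c_0|J|\,G_n(y).\tag{4.3}$$
(Their two theorems cover normal and small deviations respectively. The constants agree because the ranges overlap.)

The next lemma is essentially known; compare [Do], whose decomposition we use.

**Lemma 4.2.** *(a) For $y,l\ge0$, $\ \|P_y(x_n\in[l,l+1),\,\tau>n)\|_y\le C(1+l)$.*

*(b) Let $\psi$ be a.e. continuous on $[0,\infty)$ with $0\le\psi(x)\le CP(X>x)$. Then $E_y[\psi(x_n);\tau>n]\simeq\gamma G_n(y)$ for a finite constant $\gamma=\gamma(\psi)$.*

*Proof.* Cut the walk into three blocks of length about $n/3$. The event in (a) forces three things:

- the first block stays at or below $y$;
- the reversed last block stays above $-l-1$;
- the sum of the middle block lies in a unit interval determined by the other two.

By (4.2), its probability is at most $C(1+y)(1+l)w_n$.

Let $U_i(dz)=P_0(x_i\in dz,\tau>i)$ and $U=\sum_iU_i$. Split the path at the first maximum of $S$ and reverse the first part. For $J\subset[0,\infty)$ this gives
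$$P_y(x_n\in J,\tau>n)=\sum_{i=0}^n\int U_i(dz)\,P\big(S_1,\dots,S_{n-i}>0,\ y-S_{n-i}\in(J-z)\cap[0,\infty)\big).$$
By duality, $U$ and $\sum_jP(S_1,\dots,S_j>0,\,S_j\in\cdot)$ are renewal measures of ladder heights. Both therefore give bounded mass to unit intervals. Summing over $n$ with $J=[l,l+1)$ gives at most $CU([0,l+1])\le C(1+l)$. This proves (a).

Now fix a bounded interval $J$. The $i$-th term above is at most $C_Jw_iP_y(x_{n-i}\le\sup J,\ \tau>n-i)$. Lemma 4.1 and (4.3) give
$$P_y(x_n\in J,\tau>n)\simeq c_0\,G_n(y)\int_JU([0,x])\,dx .$$
Approximating $\psi$ on $[0,B]$ from above and below by step functions gives (b) for $\psi\mathbf 1_{[0,B]}$. By (a), the remainder is at most $C(1+y)w_n\sum_{l\ge B}(1+l)P(X>l)$. The last sum tends to zero as $B\to\infty$. ∎

Define
$$R_n=\sum_{i=1}^n\nu_ie^{-x_i^+},\qquad L_n=1+\log(1+R_n),$$
$$W_n=1+\sum_{i=1}^n\zeta_ie^{-x_{i-1}},\qquad\zeta_i=2K(f_i)^2 .$$

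**Lemma 4.3.** *Uniformly in $y\ge0$:*

*(a) $\|E_y[\chi_nL_n]\|_y\le C_0$;*

*(b) $\|E_y[\chi_nL_n;\ R_n>B\text{ or }x_n<-B]\|_y\le\delta(B)$, where $\delta(B)\to0$ as $B\to\infty$;*

*(c) if $E[K(f)^{44}]<\infty$, then $\|E_y[\chi_nW_n^{11}]\|_y\le C$.*

*Proof.* All parts follow from one inequality. Let $t(f,x)\ge0$ be nonincreasing in $x\geq 0$, and let $0\le c_n(x)\le C(1+x^+)w_n$ for $x\in\mathbb R$. Then
$$\Big\|\sum_{i=1}^nE_y[t(f_i,x_{i-1})\,c_{n-i}(x_i);\ \tau\ge i]\Big\|_y\le C\,I(t),\tag{4.4}$$
where
$$I(t)=E\sum_{l\ge0}(1+l)\big(1+(l-X)^+\big)\,t(f,l).$$
To see this, split according to $x_{i-1}\in[l,l+1)$, use that $f_i$ is independent of the past, and apply Lemma 4.2(a) and (4.1).

First take $c_n=\mathbf 1\{n=0\}$. The choices $t=e^{-(x-X)^+}$ and $t=\mathbf 1\{X>\max(x,B)\}$ give, respectively,
$$\|E_y\chi_n\|_y\le C,\qquad\|E_y[\chi_n;x_n<-B]\|_y\le CE[(1+X)^2;X>B].\tag{4.5}$$
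In particular, $c_n(x)=E_x\chi_n$ is an allowed choice in (4.4). For $x<0$ it equals $\mathbf 1\{n=0\}$.

(a) Let $b$ be concave and nondecreasing with $b(0)=0$, so that $b(R_n)\le\sum_ib(\nu_ie^{-x_i^+})$. The Markov property at time $i$ and (4.4) give
$$\|E_y[\chi_nb(R_n)]\|_y\le CI(t_b),\qquad t_b(f,x)=b\big(\nu e^{-(x-X)^+}\big).$$
Take $b(r)=\log(1+r)$ and use $\log(1+\nu e^{-z})\le\min(\eta,e^{\eta-z})$ for $z\ge0$. Treating $l\le X$ and $l>X$ separately,
$$I(t_b)\le CE\big[(1+|X|)^2\eta+(|X|+\eta)\eta^3\big],$$
which is finite by (E).

(b) For $B'\ge2$ put $b'(r)=\min\{\log(1+r),\ r\log(1+B')/B'\}$. This function is concave, and $L_n\mathbf 1\{R_n>B'\}\le2b'(R_n)$. By dominated convergence, $I(t_{b'})\to0$ as $B'\to\infty$. For $B\ge B'$, (4.5) bounds the norm in (b) by
$$CI(t_{b'})+C\big(1+\log(1+B')\big)E[(1+X)^2;X>B].$$
Let $B\to\infty$ and then $B'\to\infty$.

(c) We show $\|E_y[\chi_nW_n^p]\|_y\le C$ by induction on $p\le11$. The case $p=0$ is (4.5). Put $t_i=\zeta_ie^{-x_{i-1}}$. On $\{\tau\ge n\}$ we have $t_i\le\zeta_i$ for $i\le n$, so telescoping gives
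$$W_n^p-1\le p\sum_{i=1}^nt_i(1+t_i+\dots+t_n)^{p-1}\le C\sum_{i=1}^n\zeta_i^pe^{-x_{i-1}}(1+t_{i+1}+\dots+t_n)^{p-1}.$$
Apply (4.4) with $t=\zeta^pe^{-x}$ and $c_n(x)=E_x[\chi_nW_n^{p-1}]$. Here $I(t)\le CE[\zeta^p(1+|X|)]$, which is finite by Cauchy–Schwarz. ∎

## 5. Real arguments and the proof of Theorem 4

Let $\Gamma_n(s)=Es^{Z_n}$. Since the environment is i.i.d., $\Gamma_n=E\Phi_n$, where $\Phi_n=f_n\circ\dots\circ f_1$ is the reversed composition. We have
$$\Phi_n'(1)=e^{S_n},\qquad\Phi_n''(1)=e^{S_n}\Theta_n,\qquad\text{where }\Theta_n=\sum_{i=1}^n\nu_ie^{S_i}.$$
For $y\ge0$ and $s=1-e^{-y}$ define
$$h_n(y)=(1-s)\Gamma_n'(s),\qquad y_j=-\log(1-\Phi_j(s)),\qquad D_j=\frac{(1-s)\Phi_j'(s)}{1-\Phi_j(s)}.$$
By convexity, $h_n\le1$, $D_j\le1$, and $D_j$ is nonincreasing in $j$. The chain rule gives
$$h_{n+j}(y)=E[D_jh_n(y_j)].\tag{5.1}$$

We use a stopped version of (5.1), in which the walk $(x_j)$ starts from a level $z\ge0$ that may differ from $y$:
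$$0\le h_n(y)-\sum_{j=1}^nE_z[D_jh_{n-j}(y_j);\tau=j]\le e^{z-y}E_z\chi_n.\tag{5.2}$$
Indeed, the difference equals $E_z[e^{-y}\Phi_n'(s);\tau>n]$, and $\Phi_n'(s)\le e^{S_n}=e^{z-x_n}$.

On the reals, $0\le\varphi\le\nu$ for every offspring law ([GK]; see [K, Lemma 1]). Iterating $g(u)=u/m+\varphi(u)$ therefore gives
$$e^y\le e^{y_j+S_j}\le e^y+\Theta_j.$$
Consequently $D_j\ge e^{-S_j}\Phi_j'(s)\ge1-e^{-y}\Theta_j$.

On $\{\tau=j\}$ we have $S_i-S_j\le-x_i^+$ for $i\le j$, so $\Theta_j\le e^{S_j}R_j$. Thus on $\{\tau=j\}$, with $v=(y-S_j)^+$,
$$v\le y_j\le\log(e^v+R_j),\qquad\text{and}\qquad1-D_j\le e^{-v}R_j\ \text{ if }v>0.\tag{5.3}$$

The one-step bound also gives $y_j\le y_{j-1}+|X_j|+\eta_j$. Hence $Ey_j^2<\infty$.

**Lemma 5.1.** *For each $y\ge0$, $D_j\to0$ almost surely.*

*Proof.* Take $z=y+A$ with $A\ge0$. Then $v=0$ in (5.3), so $1+y_\tau\le L_\tau$, and $Ey_\tau\le C_0$ by Lemma 4.3(a). As $A\to\infty$ we have $\tau\to\infty$. Fatou's lemma gives $\liminf_jy_j<\infty$ almost surely.

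Let $p(f)=\sum_{i\ge2}f[i]$. Mark each child independently with probability $1-s$. The probability of at least two marks is $1-f(s)-(1-s)f'(s)$, and it is at least $p(f)(1-s)^2$. It follows that
$$D_j\le D_{j-1}\big(1-p(f_j)e^{-2y_{j-1}}\big).$$
Since $P(m>1)>0$, there is $\delta>0$ with $P(p(f)\ge\delta)>0$. By the conditional Borel–Cantelli lemma, almost surely there is a finite $B$ such that $y_{j-1}\le B$ and $p(f_j)\ge\delta$ occur together infinitely often. ∎

**Proposition 5.2.** *For all $n,y\ge0$, $\ h_n(y)+|h_n'(y)|\le C(1+y)w_n$.*

*Proof.* Let $\gamma_n=\sup_yh_n(y)/(1+y)\le1$. Use (5.2) with $z=y+A$:
$$h_n(y)\le C_A(1+y)w_n+\sum_{j=1}^nr_j(y)\gamma_{n-j},\qquad r_j(y)=E_{y+A}[D_jL_j;\tau=j].$$
By Lemma 4.3(a), $r_j(y)\le C_0(1+y+A)w_j$ and $\sum_jr_j(y)\le C_0$, with $C_0$ independent of $A$.

Put $y^*=8C_0$. For every $B$,
$$\sum_jr_j(y^*)\le\big(1+\log(1+B)\big)E_{y^*+A}D_\tau+\delta(B).$$
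By Lemma 5.1 we can fix $B$ and then $A$ so that this is at most $e^{-y^*}/8$.

For $y\le y^*$, monotonicity of $\Gamma_n'$ gives $h_n(y)\le e^{y^*}h_n(y^*)$. Set $\rho_j=r_j(y)/(1+y)$ if $y\ge y^*$, and $\rho_j=e^{y^*}r_j(y^*)$ otherwise. Then for every $y\geq 0$,
$$\frac{h_n(y)}{1+y}\le Cw_n+\sum_{j=1}^n\rho_j\gamma_{n-j},\qquad\rho_j\le Cw_j,\qquad\sum_j\rho_j\le\frac18 .$$

Fix $n_0$, let $N=\max_{i\le n_0}\gamma_i/w_i$, and take $n\le n_0$. The terms with $j\le n/2$ sum to at most $2^{3/2}Nw_n/8\le Nw_n/2$. For any integer $J\ge1$, the remaining terms sum to at most
$$Cw_n\sum_{i<n}\gamma_i\le Cw_n(J+2NJ^{-1/2}).$$
Hence $N\le C+N/2+C(J+2NJ^{-1/2})$. A large fixed $J$ bounds $N$ independently of $n_0$. This proves the bound on $h_n$.

Finally, $\Gamma_n''$ is nondecreasing, so
$$(1-s)^2\Gamma_n''(s)\le2(1-s)\Gamma_n'\big(\tfrac{1+s}2\big)=4h_n(y+\log2).\tag{5.4}$$
Since $h_n'(y)=-h_n(y)+(1-s)^2\Gamma_n''(s)$, the bound on $h_n'$ follows. ∎

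**Proposition 5.3.** *$h_n(y)\simeq c_*G_n(y)$, where $c_*=\theta/\sigma^2$.*

*Proof.* Fix $A\ge2$, let $y\ge A$, and use (5.2) with $z=y-A$. On $\{\tau=j\}$ we now have $v=(x_j+A)^+\le A$.

*Step 1: replacing $y_j$ by $v$.* Put $\Delta=|D_jh_i(y_j)-h_i(v)|/w_i$. We bound it using (5.3) and Proposition 5.2.

- If $v=0$ or $R_j\ge e^v$, then $v\le y_j\le L_j$, so $\Delta\le CL_j$.
- Otherwise $0\le y_j-v\le e^{-v}R_j<1$ and $1-D_j\le e^{-v}R_j$. So $\Delta\le C(1+v)e^{-v}R_j$. This is also at most $CL_j$, because concavity gives $ve^{-v}r\le\log(1+r)$ for $r\le e^v$.

If $R_j\le A/2$ and $x_j\ge-A/2$, we are in the second case with $v\ge A/2$, so $\Delta\le CA^2e^{-A/2}$. Lemma 4.3(a),(b) and (4.1) now give
$$\Big|h_n(y)-\sum_{j=1}^nE_{y-A}\big[h_{n-j}((x_j+A)^+);\tau=j\big]\Big|\le\epsilon_A(1+y)w_n,$$
where $\epsilon_A=C\big(e^{-A}+A^2e^{-A/2}+\delta(A/2)\big)\to0$ as $A\to\infty$.

*Step 2: the main term.* Set $c_{j,i}(y)=E_{y-A}[h_i((x_j+A)^+);\tau=j]$. It is at most $C_Aw_iP_{y-A}(\tau=j)$. For $j\ge1$,
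$$c_{j,i}(y)=E_{y-A}[\psi_i(x_{j-1});\tau>j-1],\qquad\psi_i(x)=E\big[h_i((x-X+A)^+);X>x\big].$$
The function $\psi_i$ is at most $P(X>x)$, and it is continuous except at atoms of $X$. By Lemmas 4.2(b) and 4.1, the sum in Step 1 is $\simeq c_AG_n(y)$ for some constant $c_A$. Hence
$$\limsup_{\min(n,y)\to\infty}\frac{|h_n(y)-c_AG_n(y)|}{yn^{-3/2}}\le\epsilon_A .$$
Taking $y=n^{1/4}$ shows $|c_A-c_{A'}|\le\epsilon_A+\epsilon_{A'}$. So $c_A$ converges to some $c_*$, and $h_n(y)\simeq c_*G_n(y)$.

*Step 3: the constant.* We have
$$\sqrt n\int_{\sqrt n}^{2\sqrt n}h_n(y)\,dy=\sqrt n\,E\big[(1-e^{-2\sqrt n})^{Z_n}-(1-e^{-\sqrt n})^{Z_n};\ Z_n>0\big].$$
The left side tends to $c_*\sigma^2(e^{-1/2\sigma^2}-e^{-2/\sigma^2})$. By (1.3), the right side tends to $\theta(e^{-1/2\sigma^2}-e^{-2/\sigma^2})$. ∎

**Proof of Theorem 4.** Let $\overline h(y)$ and $\underline h(y)$ be the upper and lower limits of $n^{3/2}h_n(y)$ as $n\to\infty$. Both are at most $C(1+y)$. By Proposition 5.3, both are $\sim c_*y$ as $y\to\infty$. So for each $\epsilon>0$ there is $C_\epsilon$ with $\overline h\le(1+\epsilon)\underline h+C_\epsilon$.

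Apply Fatou's lemma in both directions to (5.1), with the integrable bound $C(1+y_j)$:
$$\overline h(y)\le E[D_j\overline h(y_j)]\le(1+\epsilon)E[D_j\underline h(y_j)]+C_\epsilon ED_j\le(1+\epsilon)\underline h(y)+C_\epsilon ED_j .$$
Let $j\to\infty$ using Lemma 5.1, and then let $\epsilon\to0$. This gives $\overline h=\underline h$.

So $n^{3/2}\Gamma_n'$ converges on $[0,1)$. Its coefficients are nonnegative, so by Vitali's theorem it converges locally uniformly in the open disc. Hence the limits $\pi(k)$ exist, and
$$n^{3/2}\big(\Gamma_n(s)-\Gamma_n(0)\big)\to\Pi(s):=\sum_{k\ge1}\pi(k)s^k,\qquad\Pi'(s)\sim\frac{c_*}{1-s}\log\frac1{1-s}\quad(s\uparrow1).$$
Karamata's Tauberian theorem gives the asymptotics of $\sum_{k\le x}k\pi(k)$.

Next, $\Gamma_{n+1}(s)=E\Gamma_n(f(s))$, so
$$\Gamma_{n+1}(s)-\Gamma_{n+1}(0)+P(T=n+1)=E[\Gamma_n(f(s))-\Gamma_n(0)]=E\int_0^{y_1}h_n(x)\,dx .$$
The last integral is at most $C(1+y_1)^2w_n$, so dominated convergence applies after multiplying by $n^{3/2}$.

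At $s=0$ we obtain $n^{3/2}P(T=n+1)\to E\Pi(f(0))$. Since $\sum_{j>n}P(T=j)=P(Z_n>0)\sim\theta n^{-1/2}$, this limit equals $\theta/2$. For general $s$ we obtain $\Pi(s)+\theta/2=E\Pi(f(s))$, and comparing coefficients gives the invariance of $\pi$.

The last assertion follows from $P(Z_n=k,T=n+1)=P(Z_n=k)E[f(0)^k]$ and $E\Pi(f(0))=\theta/2$. ∎

## 6. Complex arguments and the proof of Theorem 5

**Proposition 6.1.** *Under the assumptions of Theorem 5, for $|s|<1$,*
$$|\Gamma_n''(s)|\le\frac{Cw_n}{|1-s|^2}\Big(1+\log\frac4{|1-s|}\Big).$$

*Proof.* Let $u=1/(1-s)$, and define $y$ by $e^y=4|u|\ge2$. Work under $P_y$. Write $K_i=K(f_i)$ and $\Theta_j^*=\sum_{i\le j}K_i\nu_ie^{S_i}$. By Lemma 2.1(a), $m_i\le\zeta_i$ and $K_i\beta_i\le\zeta_i$. Hence
$$e^{S_j}\le e^yW_j,\qquad\Theta_j\le\Theta_j^*\le e^y(W_j-1).\tag{6.1}$$

We first show that $s_\tau=\Phi_\tau(s)$ is not too close to the unit circle. Put $u_\tau=1/(1-s_\tau)$. Iterating $|g(u)|\le|u|/m+K\nu$ gives
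$$e^{S_\tau}|u_\tau|\le|u|+\Theta_\tau^*\le e^yW_\tau.$$
Since $S_\tau>y$, this yields $|u_\tau|\le W_\tau$.

Nonnegativity of the variance gives $\Theta_\tau\ge e^{S_\tau}-1\ge e^{S_\tau}/2$. By Lemma 2.1(b) and Cauchy–Schwarz,
$$e^{S_\tau}(\operatorname{Re}u_\tau-\tfrac12)\ge\sum_{i\le\tau}\frac{\nu_ie^{S_i}}{2K_i}\ge\frac{\Theta_\tau^2}{2\Theta_\tau^*}\ge\frac{e^{S_\tau}}{8W_\tau}.$$
By (2.1), $1-|s_\tau|\ge1/(8W_\tau^3)$.

Now differentiate twice through the stopping time:
$$\Gamma_n''(s)=E_y[\Phi_n''(s);\tau>n]+\sum_{j=1}^nE_y\big[\Gamma_{n-j}''(s_\tau)\Phi_j'(s)^2+\Gamma_{n-j}'(s_\tau)\Phi_j''(s);\ \tau=j\big].$$
The factors are bounded as follows.

- By positivity of coefficients, Proposition 5.2 and (5.4),
$$|\Gamma_i'(s_\tau)|+|\Gamma_i''(s_\tau)|\le C(1-|s_\tau|)^{-3}w_i\le CW_\tau^9w_i.$$
- By (6.1), $|\Phi_j'(s)|^2+|\Phi_j''(s)|\le2e^{2y}W_j^2$.
- On $\{\tau>n\}$, $|\Phi_n''(s)|\le e^{S_n}\Theta_n\le e^{2y}\chi_nW_n$.

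Lemma 4.3(c) and (4.1) therefore give
$$|\Gamma_n''(s)|\le Ce^{2y}\sum_{j\le n}E_y[\chi_jW_j^{11}]\,w_{n-j}\le Ce^{2y}(1+y)w_n.\qquad∎$$

**Proof of Theorem 5.** Let $n,k\to\infty$ in any manner. By passing to subsequences, assume $\exp(-\log^2k/2\sigma^2n)\to\rho\in[0,1]$. Put
$$\Psi(z)=\frac{n^{3/2}\,\Gamma_n'(e^{-z/k})}{k\log k},\qquad\operatorname{Re}z>0 .$$
For real $z$, Proposition 5.3 gives $\Psi(z)\to c_*\rho/z$. Since $|\Psi(z)|\le\Psi(\operatorname{Re}z)$, Vitali's theorem gives locally uniform convergence on the half-plane. Differentiating,
$$\frac{n^{3/2}\,\Gamma_n''(e^{-z/k})}{k^2\log k}\to\frac{c_*\rho}{z^2}.$$

For $z=1+it$ with $|t|\le\pi k$, we have $|1-e^{-z/k}|\ge c|z|/k$. Proposition 6.1 then bounds the modulus of the left side by $C|z|^{-2}$. By Cauchy's formula and dominated convergence,
$$\frac{(k-1)\,n^{3/2}P(Z_n=k)}{\log k}=\frac1{2\pi}\int_{-\pi k}^{\pi k}\frac{n^{3/2}\Gamma_n''(e^{-z/k})}{k^2\log k}\,e^{z(1-2/k)}\,dt\ \longrightarrow\ \frac{c_*\rho}{2\pi}\int_{\mathbb R}\frac{e^z}{z^2}\,dt=c_*\rho .$$
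We have shown that, as $\min(n,k)\to\infty$,
$$n^{3/2}P(Z_n=k)=\frac{\log k}k\Big(\frac\theta{\sigma^2}\exp\Big(-\frac{\log^2k}{2\sigma^2n}\Big)+o(1)\Big).$$
Letting $n\to\infty$ first gives $\pi(k)\sim\theta\sigma^{-2}(\log k)/k$. The uniform statement follows from the last display for large $k$, and from Theorem 4 for each of the finitely many remaining $k$. ∎

## References

- [AGKV] V. I. Afanasyev, J. Geiger, G. Kersting, V. A. Vatutin, Criticality for branching processes in random environment, *Ann. Probab.* 33 (2005), 645–673.
- [BDKV] C. Böinghoff, E. E. Dyakonova, G. Kersting, V. A. Vatutin, Branching processes in random environment which extinct at a given moment, *Markov Process. Related Fields* 16 (2010); arXiv:1001.2413.
- [De] K. Yu. Denisov, Asymptotic local probabilities of large deviations for branching process in random environment with geometric distribution of descendants, *Diskr. Mat.* 33:4 (2021), 19–31.
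- [Do] R. A. Doney, Local behaviour of first passage probabilities, *Probab. Theory Related Fields* 152 (2012); arXiv:1006.5316.
- [DS] S. Dubuc, E. Seneta, The local limit theorem for the Galton–Watson process, *Ann. Probab.* 4 (1976).
- [GK] J. Geiger, G. Kersting, The survival probability of a critical branching process in random environment, *Theory Probab. Appl.* 45 (2001).
- [K] G. Kersting, A unifying approach to branching processes in a varying environment, *J. Appl. Probab.* 57 (2020); arXiv:1703.01960.
- [KNS] H. Kesten, P. Ney, F. Spitzer, The Galton–Watson process with mean one and finite variance, *Theory Probab. Appl.* 11 (1966).
- [Ko] M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, *Theory Probab. Appl.* 21 (1976).
- [NV] S. V. Nagaev, V. I. Vakhtel, On the local limit theorem for a critical Galton–Watson process, *Theory Probab. Appl.* 50 (2006), 400–419.
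- [VD] V. A. Vatutin, E. E. Dyakonova, Critical branching processes in random environment: the probabilities of extinction at a given moment, *Discrete Math. Appl.* 7 (1997).
- [VW] V. A. Vatutin, V. Wachtel, Local probabilities for random walks conditioned to stay positive, *Probab. Theory Related Fields* 143 (2009).
- [XZ] Z. Xia, M. Zhang, Local limit theorem for branching processes in varying environments, arXiv:2611.01455 (2026).
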